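\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hg}{\hat{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\allowdisplaybreaks

\title{Toric Dehn--Sommerville relations\\ for all graded posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

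\begin{document}
\maketitle

\begin{abstract}
The toric $h$-vector of an Eulerian poset is symmetric. For posets of rank $d+1$ with singularities of degree $j<d/2$, Sawaske and Xue wrote $\hh_{d-k}-\hh_k$ as a weighted sum of errors of the M\"obius function, provided that $k>(d+j)/2$. We prove a formula of this kind for every graded poset and every $k$. We then find, for all $j$ and $d$, the complete list of linear relations on the toric $h$-vectors of such posets, and the complete list of linear relations between the toric $h$-vectors of such a poset and of its dual. These results answer the two open problems of Sawaske and Xue.
\end{abstract}

\section{Introduction}

This paper treats three questions about the toric $h$-vector of a graded poset that need not be Eulerian: how far it is from being symmetric, which linear relations it still satisfies, and how it changes when the poset is turned upside down.

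Klee \cite{Kle64} proved the Dehn--Sommerville relations for Eulerian and semi-Eulerian simplicial complexes. Sawaske and Xue \cite{SX} extended them to all pure complexes and to flag $h$-vectors of balanced complexes. Ceballos and M\"uhle \cite{CM} later removed purity and allowed balanced complexes of any type. They do not consider toric $h$-vectors.

For toric $h$-vectors less is known. Stanley \cite{Sta87} showed that $\hh_k=\hh_{d-k}$ for Eulerian posets of rank $d+1$, and Swartz \cite{Swa09} computed $\hh_{d-k}-\hh_k$ for semi-Eulerian posets. Sawaske and Xue studied $j$-Sing posets, those whose intervals of length at most $d-j$ are Eulerian. They obtained a recursion over lower intervals \cite[Theorem 6.9]{SX} and solved it when $d>2j$ and $k>(d+j)/2$ \cite[Theorem 6.14]{SX}. In \cite[Section 6.4]{SX} they ask for a formula in the remaining range, and they ask how these differences for $P$ compare with those for the dual poset $P^*$. For Eulerian posets, Bayer and Ehrenborg \cite{BE00} proved that a relation of Kalai is the only nontrivial linear equation linking $\hh(P)$ and $\hh(P^*)$.

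We prove the following; the notation is explained in Section \ref{sec:prelim}.
\begin{itemize}
\item For every graded poset and every $k$, we write $\hh_{d-k}-\hh_k$ as a weighted sum of the errors $e(s,t)$. The weight is a coefficient of a product of a polynomial attached to $[\zero,s]$, a power of $1-x$, and a polynomial attached to $[t,\one]$; see Theorem \ref{thm:main}. The formula of Sawaske and Xue follows under a weaker hypothesis; see Corollary \ref{cor:SX}.

\item We determine the affine span of the toric $h$-vectors of $j$-Sing posets. When $d-j$ is odd, which is no loss of generality, its dimension is $\min\{d,(d+3j+1)/2\}$. Thus a relation other than $\hh_0=1$ survives exactly when $d>3j+1$; see Theorem \ref{thm:span}.

\item We determine the affine span of the pairs $(\hh(P),\hh(P^*))$ for $j$-Sing posets $P$; see Theorem \ref{thm:dual}. We also give an exact identity comparing $P$ with $P^*$ for every graded poset; see Proposition \ref{prop:conv}.
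\end{itemize}

Section \ref{sec:prelim} fixes notation, and Sections \ref{sec:formula}, \ref{sec:span} and \ref{sec:dual} prove the three results in turn. Section \ref{sec:formula} adapts the degree arguments of Kazhdan--Lusztig--Stanley theory \cite{Sta92,Pro18} to a situation where the kernel condition of that theory fails. Sections \ref{sec:span} and \ref{sec:dual} use Ehrenborg's work on flag vectors \cite{Ehr01} and the operator method of Bayer--Ehrenborg \cite{BE00} and Hetyei \cite{Het13}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded posets and their errors}

All posets are finite and graded, with minimum $\zero$, maximum $\one$, rank function $\rho$ and M\"obius function $\mu$. The {\bf length} of $[s,t]$ is $\rho(s,t)=\rho(t)-\rho(s)$. As in \cite{SX}, its {\bf error} is
\[
e(s,t)=\mu(s,t)-(-1)^{\rho(s,t)}.
\]
A poset of rank $d+1$ is {\bf $j$-Sing} if $e(s,t)=0$ whenever $\rho(s,t)\le d-j$. The cases $j=-1$ and $j=0$ are the {\bf Eulerian} and {\bf semi-Eulerian} posets, while $j=d-1$ imposes no condition. It is well known that a semi-Eulerian poset of odd rank is Eulerian. Hence if $j\geq 0$ and $d-j$ is even, then $j$-Sing and $(j-1)$-Sing mean the same thing \cite[Remark 6.3]{SX}.

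\subsection{Toric vectors}

We write $[x^k]$ for extraction of a coefficient. The operator $\tau_{\le m}$ keeps the terms of degree at most $m$, and $\tau_{<m}$, $\tau_{>m}$ are defined likewise. The one-element poset has $\hg=1$. For $P$ of rank $d+1\geq 1$, the {\bf toric $h$- and $g$-polynomials} are
\begin{align*}
\hh(P,x)&=\sum_{t<\one}\hg([\zero,t],x)(x-1)^{d-\rho(t)}=\sum_{i=0}^d\hh_{d-i}(P)\,x^i,\\
\hg(P,x)&=\tau_{\le d/2}\big((1-x)\hh(P,x)\big).
\end{align*}
The indexing is that of \cite{Swa09,SX}; in particular $\hh_0=1$. Put
\[
A_k(P)=\hh_{d-k}(P)-\hh_k(P),\qquad A(P,x)=\sum_{k=0}^dA_k(P)x^k=\hh(P,x)-x^d\hh(P,1/x).
\]
Since $A_{d-k}=-A_k$, all of these numbers are recorded in $A^+(P,x)=\tau_{>d/2}A(P,x)$.

\subsection{The incidence algebra}

Let $I(P)$ be the algebra of functions $\varphi$ that assign to each interval $[s,t]$ a real polynomial $\varphi(s,t)$ in $x$ of degree at most $\rho(s,t)$. The product is $(\varphi\psi)(s,t)=\sum_{s\le u\le t}\varphi(s,u)\psi(u,t)$, and the identity is denoted by $\delta$. There are two commuting involutive automorphisms,
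\[
\overline{\varphi}(s,t)=x^{\rho(s,t)}\cdot\varphi(s,t)\big|_{x\mapsto 1/x},\qquad \varphi^\sigma(s,t)=(-1)^{\rho(s,t)}\varphi(s,t).
\]
A term $x^i$ of $\varphi(s,t)$ has {\bf height} $2i-\rho(s,t)$. We say that $\varphi$ has height $\le w$ if every term of every $\varphi(s,t)$ does, and similarly for other inequalities. Heights add under multiplication, are negated by the bar, and are preserved by $\sigma$.

Define $\kappa(s,t)=(x-1)^{\rho(s,t)}$, $g(s,t)=\hg([s,t],x)$ and $G=g\kappa$. For $s<t$ we have
\begin{equation}\label{eq:G}
G(s,t)=\hg([s,t],x)-(1-x)\hh([s,t],x).
\end{equation}
By the definition of $\hg$, therefore,
\begin{equation}\label{eq:heights}
g-\delta\text{ has height}<0,\qquad G\text{ has height}\ge 0.
\end{equation}
At $x=1$ both $\kappa$ and $\overline\kappa$ become $\delta$, so $g$, $\overline g$, $G$ and $\overline G$ agree there.

\section{Dehn--Sommerville relations}\label{sec:formula}

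\subsection{Arbitrary graded posets}

The formula requires one new family of polynomials.

\begin{definition}\label{def:U}
Let $w\ge0$ be an integer. Set $U_w(Q,x)=1$ if $Q$ has one element, and otherwise
\[
U_w(Q,x)=-\tau_{>(\rho(Q)+w)/2}\sum_{\zero<u\le\one}\mu(\zero,u)(1-x)^{\rho(u)}\,U_w([u,\one],x).
\]
\end{definition}

By induction $\deg U_w(Q,x)\le\rho(Q)$, and so
\begin{equation}\label{eq:Uzero}
U_w(Q,x)=0\qquad\text{if }1\le\rho(Q)\le w.
\end{equation}
If $Q$ is Eulerian, comparing recursions gives $U_0(Q,x)=(-x)^{\rho(Q)}\hg(Q^*,1/x)$. Thus $U_w$ is a version of the toric $g$-polynomial of the dual in which the truncation has been shifted.

\begin{theorem}\label{thm:main}
Let $P$ be any graded poset of rank $d+1$, and let $d/2<k\le d$. Then
\begin{equation}\label{eq:main}
\hh_{d-k}(P)-\hh_k(P)=\sum_{s<t}e(s,t)\cdot[x^k]\Big(\hg([\zero,s],x)\,(1-x)^{\rho(s,t)-1}\,U_{2k-d-1}([t,\one],x)\Big).
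\end{equation}
\end{theorem}

The case $k\le d/2$ follows from $A_k=-A_{d-k}$. We begin the proof by locating $A^+$ in the incidence algebra.

\begin{lemma}\label{lem:half}
If $P$ has rank $d+1\geq 1$, then $(1-x)A^+(P,x)=(\overline g-G)(\zero,\one)$.
\end{lemma}

\begin{proof}
We evaluate all functions at $(\zero,\one)$. By \eqref{eq:G}, $(1-x)\hh(P,x)=g-G$. Applying the bar gives $-(1-x)x^d\hh(P,1/x)=\overline g-\overline G$. The sum of these equations is
\[
(1-x)A(P,x)=(g-\overline G)+(\overline g-G).
\]
Both summands vanish at $x=1$, so each is divisible by $1-x$. By \eqref{eq:heights}, the first quotient has degree at most $(d-1)/2$, and the second has only terms of degree at least $(d+1)/2$. Hence the second quotient is $A^+(P,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w=2k-d-1\ge0$. Put $U(s,t)=U_w([s,t],x)$ and $Y=\overline\kappa^{\,-1}U$. Since $\overline\kappa^{\,-1}(s,t)=\mu(s,t)(1-x)^{\rho(s,t)}$, Definition \ref{def:U} says that
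\begin{equation}\label{eq:UY}
U-\delta\text{ has height}>w,\qquad Y\text{ has height}\le w.
\end{equation}
The function $E=\overline\kappa^{\,-1}-\kappa$ satisfies $E(s,t)=e(s,t)(1-x)^{\rho(s,t)}$. For $\varphi\in I(P)$ let
\[
L(\varphi)=[x^k]\,\frac{\varphi(\zero,\one)}{1-x}.
\]
This is the sum of the coefficients of the terms of $\varphi(\zero,\one)$ of degree at most $k$, that is, of height at most $w$. The right side of \eqref{eq:main} equals
\[
L(gEU)=L(gY)-L(GU).
\]

By \eqref{eq:heights} and \eqref{eq:UY}, both $G(U-\delta)$ and $\overline g(U-\delta)$ have height $>w$. Hence
\[
L(GU)=L(G)\qquad\text{and}\qquad L(\overline gU)=L(\overline g).
\]
Next, both $gY$ and $\overline gU=\overline g\,\overline\kappa\, Y=\overline GY$ have height $\le w$. On each of them, $L$ is therefore evaluation of the $(\zero,\one)$ entry at $x=1$. As $g$ and $\overline G$ agree at $x=1$, we get $L(gY)=L(\overline gU)$. Altogether $L(gEU)=L(\overline g-G)$, which is $A_k(P)$ by Lemma \ref{lem:half}.
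\end{proof}

\subsection{The formula of Sawaske and Xue}

The terms of \eqref{eq:main} with $t=\one$ add up to the coefficient of $x^k$ in
\[
R(P,x)=\sum_{s<\one}e(s,\one)\,\hg([\zero,s],x)\,(1-x)^{d-\rho(s)}.
\]
In this notation, \cite[Theorem 6.14]{SX} states that $A_k(P)=[x^k]R(P,x)$ if $P$ is $j$-Sing, $d>2j$ and $k>(d+j)/2$. In fact only the lower part of $P$ needs to be controlled.

\begin{corollary}\label{cor:SX}
Let $P$ have rank $d+1$ and let $d/2<k\le d$. If $[\zero,t]$ is Eulerian whenever $\rho(t)\le2(d-k)+1$, then $A_k(P)=[x^k]R(P,x)$. In particular, this holds for every $j$-Sing poset and every $k>(d+j)/2$, with no restriction on $j$.
\end{corollary}

\begin{proof}
Consider a term of \eqref{eq:main} with $t<\one$. If $\rho(t)\le2(d-k)+1$, then $e(s,t)=0$. Otherwise $1\le\rho(t,\one)\le2k-d-1$, and the term vanishes by \eqref{eq:Uzero}. For the last statement, $k>(d+j)/2$ means $2(d-k)+1\le d-j$.
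\end{proof}

\begin{example}\label{ex:first}
We compute the first coefficient outside this range. Let $P$ be $j$-Sing with $2\le j\le d/2$ and $d-j=2m+1$. Take $k=(d+j-1)/2=j+m$, so that $2k-d-1=j-2$. Apart from $t=\one$, only the ranks $2m+2$ and $2m+3$ contribute. For such $t$ the interval $[t,\one]$ is Eulerian, and Definition \ref{def:U} gives $U_{j-2}([t,\one],x)=(n_t-1)x^j$ and $-x^{j-1}$, respectively, where $n_t$ elements cover $t$. So $A_k(P)-[x^k]R(P,x)$ is $(-1)^m\binom{2m+1}{m}$ times
\[
\sum_{\rho(t)=2m+2}(n_t-1)e(\zero,t)+\sum_{\rho(t)=2m+3}\Big(2e(\zero,t)+\sum_{s<t,\ \rho(s)=1}e(s,t)\Big).
\]
By \cite[Corollary 6.11]{SX}, applied to the $1$-Sing poset $[\zero,t]$ of odd rank, the last bracket equals $-\sum e(\zero,u)$, summed over the $u$ covered by $t$. Therefore
\[
A_k(P)=[x^k]R(P,x)-(-1)^m\binom{2m+1}{m}\sum_{\rho(t)=2m+2}e(\zero,t).
\]
The last sum can be nonzero. In the notation of the proof of Proposition \ref{prop:flag}, all of its terms equal $2$ for $P=D_{2m+1}*Q$ with $Q$ Eulerian of rank $j+1$. So the formula of Sawaske and Xue fails at this $k$.
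\end{example}

\section{Linear relations for $j$-Sing posets}\label{sec:span}

For the rest of the paper, $0\le j<d$ and
\[
r=d-j\quad\text{is odd}.
\]
By Section \ref{sec:prelim}, this covers every class of $j$-Sing posets other than the Eulerian one. Define
\[
B_m(P)=[x^m]\,\frac{A(P,x)}{(1-x)^r}=\sum_{i=0}^m\binom{r-1+m-i}{m-i}\big(\hh_{d-i}(P)-\hh_i(P)\big).
\]

\begin{theorem}\label{thm:span}
The affine span of the toric $h$-vectors of $j$-Sing posets of rank $d+1$ is defined by $\hh_0=1$ and
\begin{equation}\label{eq:rel}
B_m=0\qquad\text{for }j<m<r/2.
\end{equation}
Its dimension is $\min\{d,(d+3j+1)/2\}$.
\end{theorem}

For example, apart from $\hh_0=1$, the $1$-Sing posets of rank $7$ satisfy just one relation:
\[
(\hh_4-\hh_2)+5(\hh_5-\hh_1)+15(\hh_6-\hh_0)=0.
\]
The relations \eqref{eq:rel} follow quickly from Corollary \ref{cor:SX}. To see that there are no others, we pass to flag vectors. The lemmas below keep track of dual posets for use in Section \ref{sec:dual}.

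\subsection{Flag vectors}

Let $\cc,\ee$ be noncommuting variables of degree one, and put $\bb=(\cc-\ee)/2$ and $\dd=(\cc^2-\ee^2)/2$. For $P$ of rank $d+1$ and $S\subseteq\{1,\dots,d\}$, let $f_S$ be the number of chains with rank set $S$. Set $\Psi_P=\sum_Sf_S\,m_1\cdots m_d$, where $m_i=\bb$ for $i\in S$ and $m_i=\ee$ otherwise. This is the usual {\bf $\cc\ee$-index} \cite{Sta94}. We have $\Psi_{P^*}=\Psi_P^*$, where $*$ reverses monomials.

A {\bf word} is a monomial in $\cc$ and $\ee$, and a {\bf run} is a maximal block of consecutive $\ee$'s. A word is {\bf even} if all its runs have even length. It is {\bf admissible} if all its runs of odd length have length at least $r$. Let $\EE_a$ be the span of the even words of length $a$; the monomials of degree $a$ in $\cc$ and $\dd$ form another basis of it. Let $\WW$ be the span of the admissible words of length $d$.

\begin{proposition}\label{prop:flag}
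The polynomials $\Psi_P$ of the $j$-Sing posets of rank $d+1$ span $\WW$.
\end{proposition}

That these polynomials lie in $\WW$ is a theorem of Ehrenborg \cite{Ehr01}. We prove both inclusions for completeness.

\begin{proof}
Let $\zeta(s,t)=1$ for all $s\le t$, and put
\[
\eta=\sum_{i\ge1}(-\tfrac12)^{i-1}(\zeta-\delta)^i=2(\zeta-\delta)(\zeta+\delta)^{-1}.
\]
Substituting $\bb=(\cc-\ee)/2$ shows that the word with its $\cc$'s in positions $i_1<\dots<i_n$ has coefficient
\[
2^{-n}\sum\eta(\zero,t_1)\eta(t_1,t_2)\cdots\eta(t_n,\one)
\]
in $\Psi_P$, the sum being over chains with $\rho(t_l)=i_l$. On an Eulerian poset $\zeta^\sigma=\zeta^{-1}$, so $\eta^\sigma=-\eta$. Thus $\eta$ vanishes on Eulerian intervals of even length. A run of odd length less than $r$ gives a factor $\eta(s,t)$ with $\rho(s,t)$ even and at most $r$. Hence $\Psi_P\in\WW$ if $P$ is $j$-Sing.

Conversely, let $\mathcal P$ be the class of posets of positive rank whose intervals of length at most $r$ are Eulerian. The {\bf join} $P*Q$ \cite{Sta94} is obtained by placing $Q\setminus\{\zero\}$ above $P\setminus\{\one\}$. Counting chains gives $\Psi_{P*Q}=\Psi_P\Psi_Q$ and $\mu_{P*Q}(\zero,\one)=-\mu_P(\zero,\one)\mu_Q(\zero,\one)$. An interval of $P*Q$ that meets both parts is a join of intervals of $P$ and $Q$, of lengths $a,a'\ge1$ say, and it has length $a+a'-1$. It follows that joins preserve both $\mathcal P$ and the class of Eulerian posets. So the $\Psi_P$ with $P\in\mathcal P$ span a graded algebra.

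This algebra contains $\cc$, the $\cc\ee$-index of the Boolean lattice of rank two. Take two copies of the $a$-fold join of that lattice, and identify their minima and their maxima. The resulting poset $D_a$ is semi-Eulerian of rank $a+1$, and $\Psi_{D_a}=2\cc^a-\ee^a$. Now $D_r\in\mathcal P$, and $D_2$ is Eulerian since its rank is odd. So the algebra contains $\cc$, $\ee^2$ and $\ee^r$, and hence every admissible word.
\end{proof}

\subsection{Toric vectors of words}

We compute $\hh$ from $\Psi_P$ one letter at a time, as in \cite{BE00}. The substitution $x=z^2$, which makes the rules independent of the rank, is taken from \cite{Het13}, as is the use of $\cc\ee$-words.

Let $y=z-z^{-1}$, and let $J$ be the operator on $\RR[z,z^{-1}]$ that changes the sign of each term with a negative exponent. Define a linear map $H$ by
\[
H(1)=1,\qquad H(\omega\ee)=yH(\omega),\qquad H(\omega\cc)=J\big(yH(\omega)\big).
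\]
Then $H(\omega\bb)=-\tau_{<0}(yH(\omega))$, which is the rule that passes from $\hh$ to $\hg$. Sorting chains by their largest element gives $\Psi_P=\ee^d+\sum_{\zero<t<\one}\Psi_{[\zero,t]}\bb\,\ee^{d-\rho(t)}$. By induction on the rank,
\[
H(\Psi_P)=z^{-d}\,\hh(P,z^2).
\]

Let $V_a$ be the span of $z^{-a},z^{-a+2},\dots,z^a$. For $F\in V_a$ we put $\hh_i(F)=[z^{a-2i}]F$, and we define $\hh(F,x)$, $A_k(F)$ and (when $a=d$) $B_m(F)$ from these numbers as for posets. If $\omega$ is homogeneous of degree $a$, we write $\hh_i(\omega)$ for $\hh_i(H(\omega))$, and so on. Every word has $\hh_0=1$. Thus $\hh_0(\omega)$ is the sum of the coefficients of $\omega$, and it vanishes on multiples of $\dd$. We call $F$ {\bf symmetric} if $F(z)=F(1/z)$. Finally, put
\[
\gamma(F)=[z^0]F-[z^{-2}]F,\qquad \nu(F)=[z^{-1}]F-[z]F.
\]

\begin{lemma}\label{lem:rules}
Let $\omega$ be homogeneous.
\begin{enumerate}
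\item[(a)] $H(\omega\dd)=\gamma(\omega)$ if $\deg\omega$ is even, and $H(\omega\dd)=\nu(\omega)z^{-1}$ if $\deg\omega$ is odd. In particular $H(\dd)=1$, so $H(\dd\omega)=H(\omega)$.
\item[(b)] $H(\EE_a)$ is the space of all symmetric elements of $V_a$.
\item[(c)] For each $a\ge1$ there is $v_a\in\EE_a$ with $v_a^*=v_a$, $\hh_0(v_a)=1$ and $H(v_a\dd)=0$.
\item[(d)] If $v$ is an even word of length $a$ and $i\ge a$, then
\[
[z^i]H(\omega v)=[z^i]\,y^aH(\omega),\qquad[z^{-i}]H(\omega v)=(-1)^a[z^{-i}]\,y^aH(\omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $H(\omega\dd)=\frac12(JyJ-y)(yH(\omega))$. The operator $\frac12(JyJ-y)$ sends $1$ to $z^{-1}$, sends $z^{-1}$ to $-1$, and kills the other powers of $z$. The coefficients of $1$ and $z^{-1}$ in $yH(\omega)$ are $\nu(\omega)$ and $-\gamma(\omega)$.

(b) If $F$ is symmetric, then $yF$ changes sign under $z\mapsto1/z$, so $J(yF)$ and $y^2F$ are symmetric. Hence $H(\EE_a)$ consists of symmetric elements. It contains all of them because $H(\dd^i\cc^{a-2i})$ has top term $z^{a-2i}$.

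(c) By (a) and (b), we may take $v_a=\cc^a$ for odd $a$ and $v_a=\cc^a-\gamma(\cc^a)\dd^{a/2}$ for even $a$.

(d) Each of the last $a$ multiplications by $y$ changes exponents by $\pm1$. A term that ends at $z^i$ has a positive exponent after each of them, and a term that ends at $z^{-i}$ has a negative one. So $J$ contributes no sign in the first case, and one sign for each $\cc$ of $v$ in the second. The number of $\cc$'s in $v$ has the parity of $a$.
\end{proof}

The admissible words of length $d$ with exactly one odd run are the words $u\ee^rv$ with $u,v$ even and of total length $j$. Let $\WW_1\subseteq\WW$ be spanned by these words and $\EE_d$. Two odd runs need at least $2r+1$ letters, so
\begin{equation}\label{eq:W1}
\WW_1=\WW\qquad\text{if }d\ge2j.
\end{equation}
Define a linear map $p$ from $\WW_1$ to polynomials of degree at most $j$ by $p(\EE_d)=0$ and
\begin{equation}\label{eq:p}
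p(u\ee^rv)=-2\,\hh_0(v)\,\hh(u,x)\,(1-x)^a\qquad(u\in\EE_{j-a},\ v\in\EE_a).
\end{equation}
This is well defined: two factorizations of the same word differ by moving copies of $\ee^2$ between $u$ and $v$, and $\hh(u\ee^2,x)=(1-x)^2\hh(u,x)$. A subscript $m$ on $p$, or on the polynomials $\pi,\pi'$ below, denotes the coefficient of $x^m$.

\begin{lemma}\label{lem:outer}
\begin{enumerate}
\item[(a)] If $\omega\in\WW_1$, then $B_m(\omega)=p_m(\omega)$ for all $m<r/2$.
\item[(b)] The pairs $(p(\omega),p(\omega^*))$ with $\omega\in\WW_1$ are exactly the pairs $(\pi,\pi')$ of polynomials of degree at most $j$ with $\pi_0=\pi'_0$ and $\pi_j=(-1)^j\pi'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sides vanish on $\EE_d$. Let $\omega=u\ee^rv$, where $u,v$ are even words and $v$ has length $a$. Put $X=y^{r+a}H(u)$, so that $X(1/z)=-(-1)^aX(z)$. For $m<r/2$ we have $i=d-2m>j\ge a$, and Lemma \ref{lem:rules}(d) gives
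\begin{align*}
A_m(\omega)&=[z^{-i}]H(\omega)-[z^i]H(\omega)=2(-1)^a[z^{-i}]X\\
&=2(-1)^a[x^m]\,(x-1)^{r+a}\hh(u,x)=[x^m]\,(1-x)^rp(\omega).
\end{align*}
Dividing by the power series $(1-x)^r$ proves (a).

(b) For the same word, $p_0(\omega)=p_0(\omega^*)=-2$, $p_j(\omega)=-2(-1)^a$ and $p_j(\omega^*)=-2(-1)^{j-a}$. So the two conditions are necessary, and for $j=0$ they are sufficient. For $j\ge1$, the words $\cc^j\ee^r$ and $\cc^{j-1}\ee^r\cc$ give $(p_0,p_j)=(-2,-2)$ and $(-2,2)$. Using reversal, it remains to produce $(x\pi,0)$ for every $\pi$ of degree at most $j-2$. By \eqref{eq:p} and Lemma \ref{lem:rules}(a), the element $\dd u\ee^r+\dd u'\ee^r\cc$ with $u\in\EE_{j-2}$ and $u'\in\EE_{j-3}$ gives the pair
\[
\Big(-2x\big(\hh(u,x)+(1-x)\hh(u',x)\big),\ 0\Big);
\]
here $\EE_a=0$ for $a<0$. By Lemma \ref{lem:rules}(b), $\hh(u,x)$ is an arbitrary polynomial fixed by $\pi\mapsto x^{j-2}\pi(1/x)$, and $(1-x)\hh(u',x)$ is an arbitrary polynomial negated by it. Every $\pi$ is such a sum.
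\end{proof}

The next lemma lets us change the central differences $A_k$ one at a time. Put $v_0=1$.

\begin{lemma}\label{lem:inner}
For $1\le i<j$ with $i\equiv d\pmod2$, let $\alpha_i=\ee^{d-i-1}\dd\,v_{i-1}$. Then $\alpha_i\in\WW_1$ and $p(\alpha_i)=0$. All exponents in $H(\alpha_i)$ lie between $-i$ and $i-2$, and $[z^{-i}]H(\alpha_i)\ne0$. If $i\ge2$, then $H(\alpha_i^*)=0$ and $p(\alpha_i^*)=0$.
\end{lemma}

\begin{proof}
The number $d-i-1$ is odd and at least $r$, so $\alpha_i\in\WW_1$. Since $\hh_0(\dd v_{i-1})=0$, we have $p(\alpha_i)=0$. By Lemma \ref{lem:rules}(a), $H(\ee^{d-i-1}\dd)=Nz^{-1}$ with $N=[z^0]y^{d-i}\ne0$. This gives the range of exponents, and Lemma \ref{lem:rules}(d) gives $[z^{-i}]H(\alpha_i)=N\hh_0(v_{i-1})=N$. If $i\ge2$, then $\alpha_i^*$ begins with $v_{i-1}\dd$, which $H$ sends to zero. The last two assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:span}}

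\begin{proof}
Let $P$ be $j$-Sing. Only elements of rank at most $j$ contribute to $R(P,x)$. So $R(P,x)$, which has degree at most $d$, is divisible by $(1-x)^r$. Write $-x^dR(P,1/x)=(1-x)^r\pi$ with $\deg\pi\le j$. For $m<r/2$, Corollary \ref{cor:SX} gives $A_m(P)=-A_{d-m}(P)=[x^m](1-x)^r\pi$. Hence $B_m(P)=\pi_m$ for $m<r/2$, and \eqref{eq:rel} follows.

Conversely, suppose $F\in V_d$ satisfies \eqref{eq:rel}. By Lemma \ref{lem:outer} we can subtract an element of $H(\WW_1)$ so that $B_m(F)=0$ for all $m<r/2$. This means that $[z^i]F=[z^{-i}]F$ for all $i>j$. The exponent $j$ does not occur, because $r$ is odd. Subtracting multiples of $H(\alpha_i)$ in decreasing order of $i$ now makes $F$ symmetric, and then $F\in H(\EE_d)$. So \eqref{eq:rel} defines $H(\WW)$.

By Proposition \ref{prop:flag}, $H(\WW)$ is the linear span of the toric $h$-vectors of $j$-Sing posets. These all have $\hh_0=1$, so their affine span is the slice $\hh_0=1$ of $H(\WW)$. The equations \eqref{eq:rel} are triangular in the $A_m$, and there are $\max\{0,(d-3j-1)/2\}$ of them. This gives the dimension.
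\end{proof}

\section{Dual posets}\label{sec:dual}

\subsection{The relations}

Let $q=\lfloor d/2\rfloor$, and let $\theta_n=\frac{(-1)^n}{n+1}\binom{2n}{n}$ be the signed Catalan number. For even $d$, $\gamma(P)=\hh_q(P)-\hh_{q+1}(P)$ is the coefficient of $x^q$ in $\hg(P,x)$. Kalai's relation (see \cite{BE00}) says that $\gamma(P)=\gamma(P^*)$ when $P$ is Eulerian. Below, a star on a quantity denotes its value at $P^*$.

\begin{theorem}\label{thm:dual}
Let $0\le j<d$ with $r=d-j$ odd. As $P$ ranges over the $j$-Sing posets of rank $d+1$, the affine span of the pairs $(\hh(P),\hh(P^*))$ is defined by the following equations.
\begin{enumerate}
\item[(R1)] $\hh_0=\hh_0^*=1$ and $\hh_d=\hh_d^*$.
\item[(R2)] $B_m=B_m^*=0$ for $j<m<r/2$.
\item[(R3)] If $d$ is odd, $A_{q+1}=A_{q+1}^*$.
\item[(R4)] If $d>3j$, $B_j=(-1)^jB_j^*$.
\item[(R5)] If $d>3j$ and $1\le j\le3$,
\begin{align*}
\gamma-\gamma^*&=\theta_qB_1&&(j=1),\\
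A_{q+1}&=\theta_q\big(\tfrac{q+1}{2}(B_1+B_1^*)+B_2\big)&&(j=2),\\
\gamma-\gamma^*&=\theta_{q-1}(B_2-B_2^*)+(\theta_q+4\theta_{q-1})B_3&&(j=3).
\end{align*}
\end{enumerate}
\end{theorem}

So for even $d>3j$, Kalai's relation has a corrected form when $j=1$ or $j=3$, and it has none when $j\ge5$. Semi-Eulerian posets and unrestricted graded posets were already studied in \cite{Swa09} and \cite{BE00}. We claim no priority for the extreme cases $j=0$ and $j=d-1$ of Theorems \ref{thm:span} and \ref{thm:dual}, nor for (R1) and (R3).

We obtain (R3) from an identity that expresses $A^+(P,x)+(-1)^dA^+(P^*,x)$ through proper intervals. For Eulerian posets, the argument is the one behind Stanley's formula for the inverse of $g$ \cite{Sta92}.

\begin{proposition}\label{prop:conv}
Every graded poset $P$ of rank $d+1\geq 1$ satisfies
\begin{multline*}
\sum_{t>\zero}(-x)^{\rho(t,\one)}A^+([\zero,t],x)\,\hg([t,\one]^*,1/x)\\
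=\sum_{t<\one}(-1)^{\rho(t,\one)}x^{\rho(t)}\,\hg([\zero,t],1/x)\,A^+([t,\one]^*,x).
\end{multline*}
If $d$ is odd, then $A_{(d+1)/2}(P)=A_{(d+1)/2}(P^*)$.
\end{proposition}

\begin{proof}
Let $g'(s,t)=\hg([s,t]^*,x)$ and $G'=\kappa g'$. These are the functions $g$ and $G$ of $P^*$, so they satisfy \eqref{eq:heights}. Since $\kappa^\sigma=\overline\kappa$, the function $M=g\,\kappa\,(\overline{g'})^\sigma$ equals both $G(\overline{g'})^\sigma$ and $g(\overline{G'})^\sigma$. The first product has height $\ge0$ and the second has height $\le0$. Hence $M=\overline M$, which reads $G(\overline{g'})^\sigma=\overline g\,(G')^\sigma$. Therefore
\[
(\overline g-G)(\overline{g'})^\sigma=\overline g\,(\overline{g'}-G')^\sigma.
\]
Evaluate at $(\zero,\one)$, divide by $1-x$, and apply Lemma \ref{lem:half} to each interval and its dual. This is the identity. Its summands with $\zero<t<\one$ have only terms of degree greater than $(d+1)/2$, so the coefficient of $x^{(d+1)/2}$ gives the last claim.
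\end{proof}

For $1\le j\le3$, let $K$ denote the left side of (R5). Thus $K(\omega)=\gamma(\omega)-\gamma(\omega^*)$ for odd $j$, and $K(\omega)=A_{q+1}(\omega)$ for $j=2$. The next lemma does not assume $d>3j$.

\begin{lemma}\label{lem:table}
Let $1\le j\le3$ and $\omega\in\WW_1$. Then $K(\omega)$ equals the right side of {\rm(R5)} with $B_m$ and $B_m^*$ replaced by $p_m(\omega)$ and $p_m(\omega^*)$.
\end{lemma}

\begin{proof}
Both sides vanish on $\EE_d$. For $j=2$ this is Lemma \ref{lem:rules}(b). For odd $j$ it is Kalai's relation: by Lemma \ref{lem:rules}(a) and (b), $\gamma(\cc^{a_0}\dd\cc^{a_1}\cdots\dd\cc^{a_n})$ is $\prod_l\gamma(\cc^{a_l})$ if all $a_l$ are even and is zero otherwise, and reversal does not change this.

Replacing $\omega$ by $\omega^*$ multiplies both sides by $(-1)^j$. On the right this follows from Lemma \ref{lem:outer}(b). On the left it is clear for odd $j$, and for $j=2$ it follows from Propositions \ref{prop:conv} and \ref{prop:flag}. So it suffices to treat $u\ee^rv$ with $\deg v\le j/2$. Using the bases $\{\ee^2,\dd\}$ of $\EE_2$ and $\{\cc\ee^2,\dd\cc,\cc\dd\}$ of $\EE_3$, we are left, up to reversal, with eight elements.
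\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
j&\omega&-p(\omega)/2&-p(\omega^*)/2&K(\omega)\\\hline
1&\cc\ee^{d-1}&1+x&1-x&-2\theta_q\\\hline
2&\ee^d&(1-x)^2&(1-x)^2&(4q+2)\theta_q\\
2&\dd\ee^{d-2}&x&0&-(q+1)\theta_q\\
2&\cc\ee^{d-2}\cc&1-x^2&1-x^2&2\theta_q\\\hline
3&\cc\ee^{d-1}&(1+x)(1-x)^2&(1-x)^3&-2\theta_q\\
3&\dd\cc\ee^{d-3}&x(1+x)&0&-2\theta_{q-1}\\
3&\dd\ee^{d-3}\cc&x(1-x)&0&2\theta_{q-1}\\
3&\cc\dd\ee^{d-3}&0&0&0
\end{array}
\]
The values of $p$ come from \eqref{eq:p}. For the last column, note that
\[
[z^0]y^{2n}+[z^{-2}]y^{2n}=(-1)^n\Big(\tbinom{2n}{n}-\tbinom{2n}{n+1}\Big)=\theta_n.
\]
Since $H(\ee^{2n-1}\cc)=J(y^{2n})$ and $H(\cc\ee^{2n-1})=(z+z^{-1})y^{2n-1}$, we get
\begin{equation}\label{eq:gamma}
\gamma(\ee^{2n-1}\cc)=\theta_n,\qquad\gamma(\cc\ee^{2n-1})=-\theta_n\qquad(n\ge1).
\end{equation}
Also $\gamma(\dd\omega)=\gamma(\omega\dd)=\gamma(\omega)$ for $\omega$ of even degree. This gives every row with odd $j$ but the last. In the last row $H(\omega)=0$ and $H(\omega^*)$ is a multiple of $1+z^{-2}$, so $K(\omega)=0$. For $j=2$ we have $K=[z]H-[z^{-1}]H$, and the three values of $H$ are $y^{2q+1}$, $y^{2q-1}$ and $J((z+z^{-1})y^{2q})$. Substituting each row into the asserted formula completes the proof.
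\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}

\begin{proof}
We first check that the relations hold. Corollary \ref{cor:SX} with $k=d$ gives $A_d=(-1)^de(\zero,\one)$, and (R1) follows. Relation (R2) is Theorem \ref{thm:span}, and (R3) is Proposition \ref{prop:conv}. If $d>3j$, then $j<r/2$, and $\Psi_P\in\WW_1$ by \eqref{eq:W1}. So (R4) and (R5) follow from Lemmas \ref{lem:outer} and \ref{lem:table}.

Put $\Theta(\omega)=(H(\omega),H(\omega^*))$. Let $\mathcal L\subseteq V_d\times V_d$ be the linear space defined by (R1)--(R4), with ``$=1$'' deleted from (R1). By Proposition \ref{prop:flag}, $\Theta(\WW)$ is the linear span of our pairs, so $\Theta(\WW)\subseteq\mathcal L$. As in Theorem \ref{thm:span}, it suffices to show that $\Theta(\WW)$ contains every element of $\mathcal L$ that satisfies (R5) when (R5) applies. Let
\[
\xi=(z^{-1},z^{-1})\quad\text{for odd }d,\qquad\xi=(1,-1)\quad\text{for even }d.
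\]
Let $\mathcal N\subseteq\WW_1$ be spanned by $\EE_d$ and the elements $\alpha_i,\alpha_i^*$ with $i\ge2$.

\medskip\noindent{\bf Claim.} {\it If $(F,F')\in\mathcal L$ and $B_m(F)=B_m(F')=0$ for all $m<r/2$, then $(F,F')\in\Theta(\mathcal N)+\RR\xi$.}

\medskip
By Lemma \ref{lem:inner}, subtracting multiples of $\Theta(\alpha_i)$ and $\Theta(\alpha_i^*)$ in decreasing order of $i$ makes the coefficients of $z^i$ and $z^{-i}$ equal, in each component, for all $i\ge2$. By (R1), a multiple of $\Theta(\cc^d)$ removes $z^d$ from both components. For $0<a<d$ with $a\equiv d\pmod 2$, Lemma \ref{lem:rules} gives
\[
\Theta(\dd^{(d-a)/2}v_a)=(H(v_a),0),
\]
where $H(v_a)$ is symmetric with top term $z^a$. These elements and their reversals remove the remaining positive exponents, and with them all exponents below $-1$. If $d$ is odd, two multiples of $z^{-1}$ remain, and they are equal by (R3). If $d$ is even, two constants remain, and we subtract a multiple of $\Theta(\dd^q)=(1,1)$. This proves the claim.

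Now take any $(F,F')\in\mathcal L$. Put $\pi=\sum_{m<r/2}B_m(F)x^m$, and define $\pi'$ from $F'$ in the same way. These have degree at most $j$ by (R2), and $\pi_0=\pi_0'$ by (R1). Moreover $\pi_j=(-1)^j\pi'_j$: this is (R4) if $j<r/2$, and otherwise both sides vanish. By Lemma \ref{lem:outer}, the claim applies after subtracting an element of $\Theta(\WW_1)$. Hence
\begin{equation}\label{eq:almost}
\Theta(\WW)\subseteq\mathcal L\subseteq\Theta(\WW)+\RR\xi.
\end{equation}
There are four cases.

\smallskip\noindent{\it Case 1: $j=0$.} Here $d$ is odd, $q<r/2$ and $\mathcal N=\EE_d$. So $A_q$ vanishes on the pair in the claim and on $\Theta(\mathcal N)$, but not on $\xi$. The multiple of $\xi$ in the claim is therefore zero, and $\mathcal L=\Theta(\WW)$.

\smallskip\noindent{\it Case 2: $j\ge4$.} If $d$ is odd, then $\dd\ee^{d-4}\dd\in\WW$, and its image is $([z^0]y^{d-3})\,\xi$. If $d$ is even, then $j\ge5$, so $\dd\ee^{d-5}\cc\dd\in\WW$, and its image is $\theta_{q-2}\,\xi$ by \eqref{eq:gamma}. Both scalars are nonzero, so $\mathcal L=\Theta(\WW)$.

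\smallskip\noindent{\it Case 3: $1\le j\le3$ and $d\le3j$.} By Lemma \ref{lem:outer}(b) there is $\omega\in\WW_1$ with $p(\omega)=x^j$ and $p(\omega^*)=(-x)^j$. Since $j\ge r/2$, the claim gives $\Theta(\omega)=\Theta(\omega')+\lambda\xi$ with $\omega'\in\mathcal N$. The map $p$ vanishes on $\mathcal N$, which is closed under reversal, so $K(\omega')=0$ by Lemma \ref{lem:table}. By the same lemma, $K(\omega)$ is $\theta_q$ or $\theta_q+4\theta_{q-1}$. It is nonzero because $0<|\theta_q|<4|\theta_{q-1}|$. As $K(\omega)$ depends only on $\Theta(\omega)$, we have $\lambda\ne0$. So $\xi\in\Theta(\WW)$ and $\mathcal L=\Theta(\WW)$.

\smallskip\noindent{\it Case 4: $1\le j\le3$ and $d>3j$.} Relation (R5) holds on $\Theta(\WW)$. It fails at $\xi$, where its right side is $0$ and its left side is $2$ or $-1$. By \eqref{eq:almost}, an element of $\mathcal L$ that satisfies (R5) lies in $\Theta(\WW)$.
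\end{proof}

\subsection{An open problem}

The posets used in Proposition \ref{prop:flag} are usually not lattices. We do not know whether this can be avoided.

\begin{question}
Do Theorems \ref{thm:span} and \ref{thm:dual} remain true when $P$ ranges only over $j$-Sing lattices?
\end{question}

\begin{thebibliography}{Swa09}

\bibitem[BE00]{BE00}
M.~M. Bayer and R.~Ehrenborg, The toric $h$-vectors of partially ordered sets, {\it Trans. Amer. Math. Soc.} 352 (2000), 4515--4531.

\bibitem[CM21]{CM}
C.~Ceballos and H.~M\"uhle, Revisiting generalizations of the Dehn--Sommerville relations, arXiv:2108.13145.

\bibitem[Ehr01]{Ehr01}
R.~Ehrenborg, $k$-Eulerian posets, {\it Order} 18 (2001), 227--236.

\bibitem[Het13]{Het13}
G.~Hetyei, The short toric polynomial, {\it Trans. Amer. Math. Soc.} 365 (2013), 1441--1468.

\bibitem[Kle64]{Kle64}
V.~Klee, A combinatorial analogue of Poincar\'e's duality theorem, {\it Canad. J. Math.} 16 (1964), 517--531.

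\bibitem[Pro18]{Pro18}
N.~Proudfoot, The algebraic geometry of Kazhdan--Lusztig--Stanley polynomials, {\it EMS Surv. Math. Sci.} 5 (2018), 99--127.

\bibitem[SX20]{SX}
C.~Sawaske and L.~Xue, Non-Eulerian Dehn--Sommerville relations, arXiv:2003.00160.

\bibitem[Sta87]{Sta87}
R.~P. Stanley, Generalized $H$-vectors, intersection cohomology of toric varieties, and related results, {\it Adv. Stud. Pure Math.} 11 (1987), 187--213.

\bibitem[Sta92]{Sta92}
R.~P. Stanley, Subdivisions and local $h$-vectors, {\it J. Amer. Math. Soc.} 5 (1992), 805--851.

\bibitem[Sta94]{Sta94}
R.~P. Stanley, Flag $f$-vectors and the $cd$-index, {\it Math. Z.} 216 (1994), 483--499.

\bibitem[Swa09]{Swa09}
E.~Swartz, Face enumeration---from spheres to manifolds, {\it J. Eur. Math. Soc.} 11 (2009), 449--485.

\end{thebibliography}
\end{document}
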